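# Finite volume, uniform positivity, and relative obstructions to positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an open manifold of dimension at least three has a complete finite volume metric of positive scalar curvature if and only if it has a complete metric of uniformly positive scalar curvature. We also prove that a shielded region of positive scalar curvature can be closed up, after stabilizing by a torus. Neither result needs a spin structure or an upper dimension bound. Combined with recent theorems on closed manifolds, they give obstructions of the kind found by Lott, without almost flat bundles. This answers part (a) of Lott's question, and part (b) apart from one explicitly described case.

## 1. Introduction

We write $R$ for scalar curvature and "psc" for $R>0$. The mean curvature $H$ of a boundary is positive for a Euclidean ball. A *domain* is a compact codimension-zero submanifold with smooth boundary. Homology has rational coefficients. Manifolds have no boundary unless we say otherwise.

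### 1.1 Previous results

Lott [L] considers a compact set $K$ in a possibly incomplete Riemannian manifold, with distance function $d_K$. For some $r_0,D>0$ and $D'=D+32/(r_0D)$, he assumes that $\{d_K<D'\}$ is relatively compact and that

$$R>0\text{ on }K,\qquad R\ge r_0\text{ on }\{0<d_K\le D\},\qquad R\ge-\frac{r_0^2D^2}{256}\text{ on }\{D<d_K<D'\}.\tag{L}$$

For spin manifolds, his Theorems 1.2, 1.4 and 1.6 give the vanishing of $\widehat A$-numbers twisted by almost flat classes. They are aimed at the following question.

**Question (Lott).** Let $Y^n$ be compact, connected and oriented, with connected boundary. Put $\Gamma=\pi_1Y$ and $\Gamma'=\pi_1\partial Y$, and let $\nu$ be the classifying map. Suppose that $\operatorname{int}Y$ has a complete psc metric. Must $\nu_*[Y,\partial Y]\in H_n(B\Gamma,B\Gamma')$ vanish if (a) $\Gamma'\to\Gamma$ is injective, or (b) the metric has finite volume?

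Lott answers yes when $Y$ is spin and all relative K-theory classes are rationally almost flat. In case (b) stable almost flatness suffices, but he needs $n\le7$. The best later results that I know are these.

- Bi and Zhu [BZ] construct smooth mean concave exhaustions under sublinear volume growth. This removes the dimension bound from Lott's spin obstructions.
- Wang and Zhu [WZ1, WZ2], following Chen [C1], construct a complete metric with $R\ge1$ from a complete psc metric with $\liminf r^2R>(n-1)/n$. Finite volume gives no such lower bound on $R$. Das [D] has related constructions, including ones from suitable exhaustions for $4\le n\le7$.
- For $n=5,6,7$, Chen [C2] shows that a complete psc metric on $\operatorname{int}Y$ yields a psc metric on $Y$ with minimal boundary. With the next theorem, this gives (a) in those dimensions.
- For closed manifolds, the following was proved in 2026.

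Put $\mathcal A(M)=\widehat A(TM)$ if the universal cover of $M$ is spin, and $\mathcal A(M)=1$ otherwise.

**Closed Vanishing Theorem** ([O1, Theorem 1.1], [MWXYZ, Theorem 1.1]). *If $Z$ is a closed connected oriented psc manifold, then $\mathcal A(Z)\cap[Z]$ maps to zero in $H_*(B\pi_1Z)$.*

### 1.2 New results

Call a complete metric *thin* if every compact set lies in domains whose boundaries have arbitrarily small area.

**Theorem A.** *For a connected noncompact manifold $M$ of dimension $n\ge3$, the following are equivalent.*

1. *$M$ has a complete psc metric of finite volume.*
2. *$M$ has a complete psc metric with $\liminf_{r\to\infty}\operatorname{vol}(B_r)/r=0$.*
3. *$M$ has a thin psc metric.*
4. *$M$ has a complete metric with $R\ge1$.*
5. *$M$ has a complete metric of finite volume with $R\ge1$ and $R\to\infty$ at infinity.*

*The same holds if all curvature inequalities are required only outside a compact set.*

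So the finite volume problem is exactly the uniformly positive problem. Every obstruction to (4), including those from relative group $C^*$-algebras [CWY, WXY], is an obstruction to (1). Condition (2) is sharp: $\mathbb R^2\times T^{n-2}$ has complete psc metrics of linear volume growth, but does not satisfy (4) (see [WZ2, §1.1]).

**Definition.** A compact set $K$ is *shielded* in a Riemannian manifold $M$ if there is a compact set $S\subset M$ with the following property. For arbitrarily large $\Lambda$ there is a smooth $h:M\to[0,\infty)$ such that

$$h=0\text{ near }K,\qquad h=\Lambda\text{ outside }S,\qquad R+h^2-2|\nabla h|>0\text{ on }S.$$

Condition (L) implies that $K$ is shielded in $\{d_K<D'\}$, and every compact subset of a complete psc manifold is shielded (Lemma 5.1).

For a domain $K\subset M$, let $M_K$ consist of two copies of $M$ glued along $M\setminus\operatorname{int}K$. It contains the double $DK$ and folds onto $M$.

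**Theorem B.** *Let $K$ be a shielded domain in a connected oriented Riemannian manifold $M^n$. For some $k$ there are a closed oriented psc manifold $Z^{n+k}$ and a map $F:Z\to M_K\times T^k$ such that $F_*[Z]=[DK]\times[T^k]$. Moreover, $TZ$ is stably isomorphic to the pullback of $TM$.*

For example, suppose that a complete oriented psc manifold maps with degree $d$ to a closed manifold $Y$, by a map that is constant outside a compact set. Then a closed psc manifold maps with degree $d$ to some $Y\times T^k$. This is a torus-stabilized form of Gromov's noncompact domination conjecture [G2].

The proofs of Theorems A and B use only classical results. The next two statements also use the Closed Vanishing Theorem, whose sources are recent preprints.

Given finitely many homomorphisms $\Gamma_\alpha\to\Gamma$, with images $\bar\Gamma_\alpha$, put $B'=\bigsqcup B\Gamma_\alpha$. Let $B\supset B'$ be the mapping cylinder of $B'\to B\Gamma$.

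**Theorem C.** *Let $M$ be a connected oriented Riemannian manifold, possibly incomplete. In (i) and (iii), let $K$ be a shielded domain, let $\nu:(M,M\setminus\operatorname{int}K)\to(B,B')$ be continuous, and put*
$$\xi=\nu_*\big(\mathcal A(M)\cap[K,\partial K]\big)\in H_*(B,B').$$

(i) *If every $\Gamma_\alpha\to\Gamma$ is injective, then $\xi=0$.*

(ii) *Suppose instead that $M$ has a compact shielded boundary with $H\ge0$. Then $\nu_*(\mathcal A(M)\cap[\partial M])=0$ for every map $\nu:M\to B\Gamma$.*

(iii) *If the boundary of $M\setminus\operatorname{int}K$ has $H\ge0$, then $\xi$ lies in the image of $\bigoplus H_*(B\bar\Gamma_\alpha)\to H_*(B)\to H_*(B,B')$.*

These correspond to Lott's Theorems 1.4, 1.2 and 1.6, respectively. No almost flatness is assumed, and the top-degree conclusions need no spin condition.

**Corollary D.** *In the setting of Lott's question, let $\bar\Gamma$ be the image of $\Gamma'$ in $\Gamma$.*

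(a) *The answer to (a) is yes, for all groups and all dimensions.*

(b) *Suppose that $n\ge3$ and that $\operatorname{int}Y$ satisfies a condition of Theorem A. Then $\nu_*[\partial Y]=0$ in $H_{n-1}(B\Gamma')$. Also $\nu_*[Y,\partial Y]=0$, provided that $H_n(B\Gamma')$ and $H_n(B\bar\Gamma)$ have the same image in $H_n(B\Gamma)$.*

The proviso holds if $Y$ is aspherical, if $\Gamma'$ is abelian, or if $\Gamma'\to\bar\Gamma$ splits. I do not settle (b) when the proviso fails. For the same reason, Theorem C(iii) does not contain all of Lott's Theorem 1.6.

### 1.3 Sources of the method

Prescribed mean curvature graphs with a capillarity term go back to Schoen and Yau [SY]. The conformal graph metric of Lemma 2.1, and its use with a gradient estimate, appear in [WZ2]. A compactly supported graph deformation for weighted scalar curvature appears in [O2]. A calibration argument for positivity of a boundary problem is used in [WZ1]. Lemma 4.1 is the Gromov–Lawson doubling [GL]. The smoothing in Lemma 4.2 is Gromov's [G1]; see also [BZ].

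We add three steps. A flux estimate lets a hypersurface of small area replace a lower curvature bound. The resulting neck can change the scale of one side by any factor. Finally, a smooth epigraph in one extra dimension replaces a singular $\mu$-bubble.

## 2. Graphs

For a function $f$ on $(X^n,g)$, put
$$\Theta=(1+|\nabla f|^2)^{-1/2},\quad v=\Theta\nabla f,\quad \mathcal H=\mathcal H(f)=\operatorname{div}v,\quad \bar g=g+df^2,\quad A=\Theta\nabla^2f.$$
The graph of $f$ has induced metric $\bar g$, downward unit normal $(v,-\Theta)$ and mean curvature $\mathcal H$. The height identity, the Gauss equation and the Jacobi equation for vertical translation are

$$\begin{gathered}\bar\Delta f=\Theta\mathcal H,\qquad \bar R=R-2\operatorname{Ric}(v,v)+\mathcal H^2-|A|_{\bar g}^2,\\ \bar\Delta\Theta=-\big(|A|_{\bar g}^2+\operatorname{Ric}(v,v)+v(\mathcal H)\big)\Theta.\end{gathered}\tag{2.1}$$

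**Lemma 2.1.** *For $b\in\mathbb R$, the metric $g_{f,b}=(\Theta e^{bf})^{2/(n-1)}\bar g$ satisfies*
$$(\Theta e^{bf})^{2/(n-1)}R(g_{f,b})\ge R+\mathcal H^2+2v(\mathcal H)-2|b\mathcal H|-2b^2.$$
*Its volume form is at most $e^{nbf/(n-1)}\,d\mathrm{vol}_g$.*

*Proof.* Put $\omega=d\log\Theta$, and take norms in $\bar g$. By the conformal change formula, the left side equals
$$\bar R-2\frac{\bar\Delta\Theta}{\Theta}+2|\omega|^2-2b\,\bar\Delta f-\frac{n-2}{n-1}|\omega+b\,df|^2.$$
Since $|df|_{\bar g}\le1$, we have $|\omega+b\,df|^2\le2|\omega|^2+2b^2$. Now use (2.1). The volume form is $\Theta^{1/(n-1)}e^{nbf/(n-1)}d\mathrm{vol}_g$. ∎

If $\mathcal H(f)=P(x,f)$ for a function $P(x,t)$, then
$$v(\mathcal H)\ge-|\nabla_xP|+\partial_tP\cdot\frac{1-\Theta^2}{\Theta}.\tag{2.2}$$

**Lemma 2.2.** *Let $\mathcal H(f)=P(x,f)$. Let $\eta:X\times\mathbb R\to[0,1]$ be smooth, with support meeting the graph in a compact set. Suppose that $\partial_tP\ge\tau>0$ and $|P|+|\nabla_xP|\le\Lambda$ on that set. Then $\eta/\Theta\le2+C/\tau$ on the graph. The constant $C$ depends only on $n$, $\Lambda$, and bounds for $\operatorname{Ric}$ and $\|\eta\|_{C^2}$ there.*

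*Proof.* Suppose that $m=\max\eta/\Theta\ge2$. At a maximum point, $\Theta-\eta/m$ attains its minimum $0$. There $\Theta\le1/m$ and $\bar\Delta\Theta\ge\bar\Delta\eta/m\ge-C/m$. By (2.1) and (2.2), also $\bar\Delta\Theta\le C\Theta-\tau(1-\Theta^2)\le C/m-3\tau/4$. ∎

**Lemma 2.3.** *If $X$ is closed, $P$ is smooth and $\partial_tP\ge\tau>0$, then $\mathcal H(f)=P(x,f)$ has a smooth solution. If $P(\cdot,0)\le0\le P(\cdot,L)$, then $0\le f\le L$.*

*Proof.* Apply the continuity method to $sP+(1-s)\tau t$, starting from $f=0$. The linearization is invertible by the maximum principle. Evaluating the equation at the extrema of $f$ gives $|f|\le\max|P(\cdot,0)|/\tau$, and also the last assertion. Lemma 2.2 with $\eta=1$ bounds the gradient. The De Giorgi–Nash and Schauder estimates [GT] bound all higher derivatives. ∎

**Lemma 2.4.** *Let $0\le u\le1$ solve $\mathcal H(u)=G(u)$ on a ball, where $G(0)=0$ and $G'\ge\tau_0>0$ on $[0,1]$. Then $\|u\|_{C^3}\le C\sup u$ on the ball of half the radius. Here $C$ depends only on $\tau_0$, $\|G\|_{C^4[0,1]}$ and the geometry of the ball.*

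*Proof.* Lemma 2.2 and elliptic regularity give interior $C^4$ bounds. Thus $u$ solves the linear equation $\Theta\bar g^{ij}\nabla_{ij}u=(G(u)/u)\,u$, which is uniformly elliptic with controlled coefficients. Apply the Schauder estimate. ∎

**Lemma 2.5.** *Let $X$ be closed. There is $C_X$ such that the following holds for all small $r$, smooth $u$ and $x_0\in X$.*

(i) *Some $x_1\in B_r(x_0)$ has $u(x_1)\ge u(x_0)$ and $\mathcal H(u)(x_1)\le C_X/r$.*

(ii) *If $0\le u\le m$ on $B_r(x_0)$, some $x_1\in B_r(x_0)$ has $u(x_1)\ge u(x_0)$ and $\mathcal H(u)(x_1)\le C_Xm/r^2$.*

*Proof.* Put $d=\operatorname{dist}(x_0,\cdot)$. For (i), maximize $u+\sqrt{r^2-d^2}$ on the closed ball. The maximum is interior, because the square root has infinite slope at the boundary. At that point
$$\mathcal H(u)\le\mathcal H\big(-\sqrt{r^2-d^2}\big)=\frac{\Delta(d^2)}{2r}.$$
For (ii), the function $u-md^2/r^2$ is nonnegative at $x_0$ and nonpositive on the boundary. So it has an interior maximum, where $\nabla^2u\le Cmr^{-2}g$. ∎

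## 3. Necks, and the proof of Theorem A

Let $K_-,K_+$ be disjoint closed subsets of $(M^n,g)$. Suppose that $W=\overline{M\setminus(K_-\cup K_+)}$ is compact and that $R>0$ on $W$. Call the pair *stretchable* if for all $\lambda,\ell>0$ there is a metric $g'$ on $M$ with

- $g'=g$ on $K_-$ and $g'=\lambda^2g$ on $K_+$;
- $R(g')\ge\frac18\min(1,\lambda^{-2})R(g)$ on $W$;
- $\operatorname{dist}_{g'}(K_-,K_+)\ge\ell$;
- $d\mathrm{vol}_{g'}\le\max(1,\lambda^n)\,d\mathrm{vol}_g$.

**Proposition 3.1.** *Let $n\ge3$.*

(a) *Let $s:M\to\mathbb R$ be smooth. Suppose that $\{|s|\le20\}$ is compact, and that $|\nabla s|\le1$ and $R\ge1$ there. Then $(\{s\le-15\},\{s\ge15\})$ is stretchable.*

(b) *Let $g$ be thin, let $K_-$ be compact, and let $R>0$ on $\overline{M\setminus K_-}$. Then $(K_-,K_+)$ is stretchable for some $K_+$ with relatively compact complement.*

*Proof.* **Step 1: auxiliary data.** We choose open sets $U_\pm\supset K_\pm$, smooth functions $\chi_\pm,\zeta:M\to[0,1]$ and $\rho_\pm\ge0$, and constants $\mu_\pm>0$. We require:

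- $\chi_\pm=1$ and $\rho_\pm=0$ on $U_\pm$;
- $|\nabla\rho_\pm|\le\frac12$;
- $\zeta=0$ on $\operatorname{supp}\chi_-$ and $\zeta=1$ on $\operatorname{supp}\chi_+$.

With $k_\pm=\min(\mu_\pm,1/\rho_\pm)$, we also require
$$2k_\pm|\nabla\chi_\pm|+k_\pm^2\le\tfrac34R\qquad\text{where }0<\chi_\pm<1.\tag{3.1}$$

In case (a), use functions of $s$, and put $U_+=\{s>13\}$. Let $\chi_+$ rise from $0$ to $1$ on $[1,3]$ with slope at most $1$. Let $\rho_+$ fall from $4$ to $0$ on $[3,13]$, and let $\zeta$ rise on $[-1,1]$. Define the minus data symmetrically. Then (3.1) holds for all $\mu_\pm$.

In case (b), first take $\chi_-$ compactly supported, $\rho_-=0$, and $\mu_-$ so small that (3.1) holds. Next take a domain $E\supset\operatorname{supp}\chi_-$ with $\operatorname{area}(\partial E)\le\varepsilon$. The number $\varepsilon$ is fixed in Step 3, using only the minus data. Choose $\zeta=0$ on $E$, and $\zeta=\chi_+=1$ outside a compact set. By completeness there is a compactly supported $\rho_+$ with $|\nabla\rho_+|\le\frac12$ that is as large as we like on $\{\chi_+<1\}$. This gives (3.1) for every $\mu_+$. Finally choose $K_+\subset U_+$ far out.

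In both cases, choose smooth $\eta_\pm:M\to[0,1]$ with $\eta_\pm=0$ on $K_\pm$ and $\operatorname{supp}(1-\eta_\pm)\subset U_\pm$. Put $V_\pm=W\cap\operatorname{supp}(1-\eta_\pm)$. In case (b), $\eta_-$ and $V_-$ do not depend on $E$.

**Step 2: the equation.** For $t\ge0$ put
$$\beta(t)=\frac t{1+t},\qquad q_\pm(x,t)=\frac{\mu_\pm\beta(t)}{1+\mu_\pm\beta(t)\rho_\pm(x)}.$$
Then $0\le q_\pm\le k_\pm$ and $2|\nabla_xq_\pm|\le q_\pm^2$. Extend $\beta$ to a smooth nondecreasing function on $\mathbb R$, keeping the denominators positive. For $L\ge1$ put $\tau=L^{-3/2}$ and
$$P(x,t)=\chi_-q_-(x,t)-\chi_+q_+(x,L-t)+\tau(t-L\zeta).$$
Then $\partial_tP\ge\tau$ and $P(\cdot,0)\le0\le P(\cdot,L)$.

For $0\le t\le L$, the last term of $P$ and its $x$-gradient are $O(L^{-1/2})$. The first two terms have disjoint supports, and $\nabla\chi_\pm=0$ where $\chi_\pm\in\{0,1\}$. So (3.1) gives, on $W\times[0,L]$,
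$$R+P^2-2|\nabla_xP|\ge\tfrac14R-CL^{-1/2},\qquad|P|+|\nabla_xP|\le C,\tag{3.2}$$
with $C$ independent of $L$.

Take a domain containing $W$ in its interior, and also $K_-$ in case (b). Double it to a closed manifold $X$, changing the metric only near its boundary. Since $P$ is independent of $x$ on each of $U_\pm$, it extends to $X$ by reflection. Lemmas 2.3 and 2.2 give a solution of $\mathcal H(f)=P(x,f)$ with
$$0\le f\le L,\qquad\Theta\ge cL^{-3/2},\tag{3.3}$$
where $c>0$ is independent of $L$.

**Step 3: $f$ is nearly constant on $V_\pm$.** Put $u_-=f$ and $u_+=L-f$. On $U_\pm$,
$$\mathcal H(u_\pm)=\mu_\pm\beta(u_\pm)+\tau u_\pm.\tag{3.4}$$
We claim that $\|u_\pm\|_{C^3(V_\pm)}$ can be made arbitrarily small, uniformly in $L\ge1$.

First consider either side in (a), or the plus side in (b). Here $\mu=\mu_\pm$ may be taken large, and the following constants are independent of $\mu$ and $L$. Lemma 2.5(i) gives $\mu\beta(u)\le C$ on a fixed neighborhood of $V_\pm$, so $u\le C/\mu$ there. Lemma 2.5(ii) then gives $u\le C/\mu^2$ on a smaller fixed neighborhood.

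In the metric $\mu g$, the function $w=\sqrt\mu\,u$ satisfies
$$\mathcal H(w)=\frac{w}{1+w/\sqrt\mu}+\frac\tau\mu w,\qquad0\le w\le C\mu^{-3/2}.$$
Apply Lemma 2.4 on unit balls and scale back. This gives $|\nabla^ju|\le C\mu^{j/2-2}$ for $j\le3$, which tends to zero as $\mu\to\infty$.

Now consider the minus side in (b). On $E$ we have $\mathcal H(f)\ge\mu_-\chi_-\beta(f)$. Since $|v|\le1$, the divergence theorem gives
$$\mu_-\int_{U_-}\beta(f)\le\int_E\operatorname{div}v\le\operatorname{area}(\partial E)\le\varepsilon.$$
Apply Lemma 2.2 to (3.4), with a cutoff supported in $U_-\times\{t\le2\}$. On this part of the graph $\partial_tP\ge\mu_-/9$. Hence $\min(f,1)$ is Lipschitz on compact subsets of $U_-$, with constants depending only on the minus data. Its integral is $O(\varepsilon)$, so it tends to zero uniformly near $V_-$ as $\varepsilon\to0$. Lemma 2.4 proves the claim.

**Step 4: the metric.** Replace $u_\pm$ by $\eta_\pm u_\pm$ on $U_\pm$. This gives a smooth $\hat f:M\to[0,L]$ that equals $0$ on $K_-$, equals $L$ on $K_+$, and equals $f$ near $W\setminus(V_-\cup V_+)$.

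By Step 3 we can fix the remaining parameters so that, on $V_\pm$ and for every $L$, the quantities associated with $\hat f$ satisfy
$$|\mathcal H|\le1,\qquad\Theta\ge\tfrac12,\qquad2|v(\mathcal H)|\le\tfrac12R.$$
On the rest of $W$ we have (2.2), (3.2) and (3.3).

Put $b=(n-1)L^{-1}\log\lambda$ and $g'=g_{\hat f,b}$. Then $g'=g$ on $K_-$ and $g'=\lambda^2g$ on $K_+$. The conformal factor in Lemma 2.1 is at most $\max(1,\lambda^2)$. As $L\to\infty$, we have $b\to0$ while $\mathcal H$ stays bounded. So Lemma 2.1 gives the volume bound, and the curvature bound for large $L$.

Along any path from $K_-$ to $K_+$ we have $\int|d\hat f|\ge L$. By (3.3), its $g'$-length is at least
$$c'\min(1,\lambda)\,L^{1-\frac3{2(n-1)}}\ge c'\min(1,\lambda)\,L^{1/4}.$$
This exceeds $\ell$ for large $L$. ∎

**Proof of Theorem A.** Clearly (5) implies (1) and (4), and (1) implies (2).

Assume (2). Take a smooth function $s$ within $1$ of the distance from the base point, with $|\nabla s|\le2$. By the coarea formula, some regular level of $s$ in $[r/2,r]$ has area at most $4\operatorname{vol}(B_{r+1})/r$. This gives (3).

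Assume (3) or (4), for a metric $g$. In the first case use Proposition 3.1(b). In the second, use Proposition 3.1(a) for translates of a proper smooth function $s\ge0$ with $|\nabla s|\le1$. Either way, we obtain an exhaustion by compact sets $K_j$ and stretchable pairs $(K_j,K_j^+)$ with $\overline{M\setminus K_j^+}\subset\operatorname{int}K_{j+1}$.

Choose $a_1\ge a_2\ge\dots>0$ so that
$$a_j^{-2}\min_{K_{j+1}}R\ge8j,\qquad a_j^n\operatorname{vol}(K_{j+1})\le2^{-j}.$$
Let $g_j'$ be a stretched metric for the $j$th pair, with $\lambda=a_{j+1}/a_j$ and $\ell=1/a_j$. Use $a_1^2g$ on $K_1$ and $a_j^2g_j'$ on $K_{j+1}\setminus K_j$.

These metrics fit together smoothly. The $j$th shell has $R\ge j$ and volume at most $2^{-j}$, and any path crossing it has length at least $1$. This proves (5).

For the version at infinity, put the exceptional compact set in $\operatorname{int}K_1$ and take the minima of $R$ over $\overline{K_{j+1}\setminus K_1}$. ∎

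## 4. Doubling and cutting

**Lemma 4.1.** *Let $Y$ be a compact Riemannian manifold with boundary, and let $S\subset Y$ be compact, with $H>0$ on $S\cap\partial Y$. Given $\varepsilon>0$, the double $DY$ can be realized as a smooth two-sided hypersurface in $Y\times\mathbb R$ with these properties:*

- *its projection to $Y$ is the folding map;*
- *the projection is a local isometry outside an arbitrarily thin collar;*
- *its scalar curvature over $S$ is at least $R_Y-\varepsilon$.*

*Proof.* Let $d$ be the distance to $\partial Y$ and let $y$ be the coordinate on $\mathbb R$. For small $d_0$, the level sets of $d$ have mean curvature $H_d\ge H_0>0$ at the points of $S$ with $d\le d_0$.

Take a smooth convex curve in the $(d,y)$ half-plane that is symmetric in $y$, touches $\{d=0\}$ only at the origin, and consists of two horizontal rays for $d\ge d_0$. It sweeps out $DY$. Let $\kappa\ge0$ be its curvature and $\theta$ its angle with the horizontal. The Gauss equation gives
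$$R_{DY}\ge R_Y-C\sin^2\theta+2\kappa H_d\sin\theta,$$
with $C$ independent of the curve. Choose the curve to be a circular arc with $\kappa\ge C/(2H_0)$ wherever $C\sin^2\theta\ge\varepsilon$. ∎

We use the following case of Wu's approximation theorem [Wu]. Let $u$ be a locally Lipschitz function on an open subset of a Riemannian manifold, and let $c,C>0$. Suppose that $u$ is touched from below at each point by a smooth function whose Hessian there dominates a symmetric form of norm at most $C$, with trace at least $c$ on every hyperplane. Then $u$ is a uniform limit of smooth functions whose Hessians have positive trace on every hyperplane.

**Lemma 4.2.** *Let $(N^p,g)$ be closed, with $p\ge2$. Let $A_0\subset A\subset W\subset N$, where $A_0$ is compact, $A$ is open and $W$ is a domain. Let $g_\lambda$ be metrics that equal $g$ on $A$ and $\lambda^2g$ on a fixed neighborhood of $\partial W$. For large $\lambda$ there is a domain $\Omega\subset W$, with $A_0\subset\operatorname{int}\Omega$, whose boundary has $H>0$ for $g_\lambda$.*

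*Proof.* **A minimizer.** Choose a domain $A_1\subset A$ with $A_0\subset\operatorname{int}A_1$. Choose a vector field $J$ on $A_1$ with $|J|\le1$ that equals the outward normal on $\partial A_1$. Choose $0\le\sigma_0\in C_c^\infty(A)$ with $\sigma_0>\operatorname{div}J$ on $A_1$. Put $\sigma=\sigma_0+\varepsilon$, where $\varepsilon=\min(1/\lambda,1/\operatorname{vol}(N,g_\lambda))$.

Let $E$ minimize $\operatorname{Per}(E)-\int_E\sigma$ for $g_\lambda$, among subsets of $W$ of finite perimeter. Comparison with the empty set gives $\operatorname{Per}(E)\le\int\sigma_0+1$, a bound independent of $\lambda$. Also
$$\operatorname{Per}(E\cup A_1)-\operatorname{Per}(E)\le\operatorname{Per}(A_1)-\operatorname{Per}(E\cap A_1)\le\int_{A_1\setminus E}\operatorname{div}J.$$
So minimality forces $A_1\subset E$, up to a null set. We identify $E$ with its support.

Suppose that $x\in E\cap\partial W$. Put $V(r)=|E\cap B_r(x)|$, measured in $g$. Compare $E$ with $E\setminus B_r(x)$ and use the isoperimetric inequality. Since $\varepsilon\lambda\le1$, this gives $cV^{(p-1)/p}\le2V'+V$ for almost all small $r$. Hence $V(r_1)\ge c_1$, with $r_1,c_1>0$ independent of $\lambda$.

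A definite part of $B_{r_1}(x)$ lies outside $W$. The relative isoperimetric inequality therefore gives $\operatorname{Per}_{g_\lambda}(E)\ge c_2\lambda^{p-1}$. This is impossible for large $\lambda$. Fix such a $\lambda$. Then $E\subset\operatorname{int}W$, so $E$ is an unconstrained local minimizer.

**Smoothing.** Let $d=\operatorname{dist}(\cdot,\partial E)$ on $E$, and let $a>0$ be small. Take $x$ with $a<d(x)<4a$, and a nearest point $y\in\partial E$.

A ball inside $E$ touches $\partial E$ at $y$. So every tangent cone at $y$ is a minimizing cone in a half-space, hence a hyperplane. By regularity theory [S], $\partial E$ is smooth near $y$, with mean curvature $\sigma\ge\varepsilon$. The ball gives $\mathrm{II}\le2/a$ at $y$, and therefore $\mathrm{II}\ge-2p/a$.

Take a small hypersurface $\Sigma$ tangent to $\partial E$ at $y$, with second fundamental form $\mathrm{II}-\frac{\varepsilon}{2p}I$ there. It lies outside $\operatorname{int}E$, and its first focal point lies beyond $x$. Thus $d_\Sigma$ is smooth near $x$, and $d_\Sigma\ge d$ with equality at $x$.

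Let $Q$ be the form $-\nabla^2d_\Sigma(x)$ on $(\nabla d_\Sigma)^\perp$. For small $a$, the Riccati equation gives $\operatorname{tr}Q\ge\varepsilon/4$ and $Q\ge-3p/a$. By lowering eigenvalues we find $Q'\le Q$ with $\operatorname{tr}Q'=\varepsilon/4$ and $Q'\ge-3p/a$. So $|Q'|\le\Lambda$, with $\Lambda$ independent of $x$.

The function $e^{-\Lambda d_\Sigma}$ touches $u=e^{-\Lambda d}$ from below at $x$. Its Hessian dominates $\Lambda u\,(Q'\oplus\Lambda)$, whose trace on every hyperplane is at least $\Lambda u\varepsilon/4$. Wu's theorem gives a smooth approximation $\tilde u$ of $u$ on $\{a<d<4a\}$.

Choose a regular value $c$ of $\tilde u$ close to $e^{-5\Lambda a/2}$. Then $\Omega=\{d\ge3a\}\cup\{\tilde u\le c\}$ is a domain with $H>0$. For small $a$, its interior contains $A_0$. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Condition (L) implies that $K$ is shielded in $\{d_K<D'\}$. In particular, every compact subset of a complete psc manifold is shielded.*

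*Proof.* Define $h$ as a continuous function of $d_K$. Put $h=0$ on $[0,D/4]$ and $h'=r_0/3$ on $[D/4,D]$, so that $h(D)=r_0D/4$. Then let $h'=h^2/4$ until $h$ reaches $\Lambda$, which happens before $D+16/(r_0D)$. Keep $h$ constant afterwards.

For $0<d_K\le D$ we have $R-2|\nabla h|\ge r_0/3$. Beyond $D$,
$$R+h^2-2|\nabla h|\ge-\frac{r_0^2D^2}{256}+\frac{r_0^2D^2}{32}>0.$$
These strict inequalities survive mollification of $h$. For the last assertion, take $D=1$ and $r_0$ small. ∎

**Step 1: an epigraph.** Let $S$ be as in the definition of shielding. Embed a neighborhood $M_0\subset M$ of $S$ isometrically in a closed connected manifold $X^n$. Fix a small $r$ such that the $r$-neighborhood of $S$ in $X$ lies in $M_0$.

Take $\Lambda\ge C_X/r+2$ with $R+\Lambda^2>0$ on $X$, and extend the corresponding $h$ by $\Lambda$. Then $R+h^2-2|\nabla h|>0$ on all of $X$. Choose $c>0$, $\delta\in(0,\frac12)$ and an integer $m\ge1$ such that
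$$R+h^2-2|\nabla h|-\frac{h^2}m-4\delta h\ge c\quad\text{on }X.\tag{5.1}$$
Since $h=0$ near $K$, there are a small $r'$ and a smooth $\sigma\ge0$ with $\sigma h=0$ and $\sigma\ge C_X/r'+2$ on the $r'$-neighborhood of $K$.

For a small $\tau>0$, use Lemma 2.3 to solve
$$\mathcal H(f)=\sigma-h+\tau f\quad\text{on }X.$$
Lemma 2.5(i), applied to $f$ and to $-f$, gives
$$\tau f\le-2\text{ on }K,\qquad\tau f\ge2\text{ on }X\setminus M_0.\tag{5.2}$$
Take $T>1+\max(\max f,1/\tau)$ and put
$$V=\{(x,t):f(x)\le t\le T\}\subset X\times\mathbb R.$$
Its boundary consists of the graph $\Sigma$ and the top $X\times\{T\}$. The $t$-independent unit field $\mathbf n=(v,-\Theta)$ is the outward normal along $\Sigma$, and $\operatorname{div}\mathbf n=\sigma-h+\tau f$.

**Step 2: making $\Sigma$ mean convex.** Put $\gamma=4m/(m+1)$ and $J=2h\psi(t)\mathbf n$, where $\psi$ is smooth, $\psi=1$ for $t\le T-1$, and $\psi(T)=0$. For any smooth $\varphi$ on $V$,
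$$2\int_\Sigma h\varphi^2=\int_V\operatorname{div}(\varphi^2J)\le\int_V\gamma|\nabla\varphi|^2+\Big(\operatorname{div}J+\frac{|J|^2}\gamma\Big)\varphi^2.$$
At points of $V$ with $\tau t\le2\delta$ we have $\psi=1$ and $\tau f\le2\delta$. Since $\sigma h=0$, at such points
$$\operatorname{div}J+\frac{|J|^2}\gamma\le2|\nabla h|-2h^2+4\delta h+\Big(1+\frac1m\Big)h^2\le R-c,$$
by (5.1).

Choose a smooth $\omega(t)\ge0$ that vanishes for $\tau t\le\delta$ and is sufficiently large for $\tau t\ge2\delta$. Then
$$\int_V\gamma|\nabla\varphi|^2+(R+\omega)\varphi^2-2\int_\Sigma h\varphi^2\ \ge\ c\int_V\varphi^2.$$
The first eigenfunction $w$ of this form is smooth and positive on $V$. It satisfies
$$R-\gamma\frac{\Delta w}w\ge c\ \text{ where }\tau t\le\delta,\qquad\gamma\,\partial_{\mathbf n}w=2hw\ \text{ on }\Sigma.$$

Give $V\times T^m$ the metric $g+dt^2+w^{4/(m+1)}g_{\rm flat}$. Its scalar curvature is $R-\gamma\Delta w/w$. The mean curvature of $\Sigma\times T^m$ is
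$$\mathcal H(f)+\frac\gamma2\,\frac{\partial_{\mathbf n}w}w=\sigma+\tau t,$$
which is positive where $t>0$.

**Step 3: closing up.** Let $N$ be the double of $V\times T^m$ given by Lemma 4.1. We may assume that $R\ge c/2$ where $\delta/4\le\tau t\le3\delta/4$. Also $|dt|\le1$ on $N$.

Multiply the metric by $c/2$, and put $z=\sqrt{c/2}\,\big(t-\delta/(2\tau)\big)$. The constants $c$ and $\delta$ do not depend on $\tau$. So for small $\tau$, the set $\{|z|\le50\}$ lies in the slab just described. On it, $R\ge1$ and $|dz|\le1$. Fix such a $\tau$.

Apply Proposition 3.1(a) to $s=|z|-30$, smoothed near $z=0$. For every $\lambda$ we obtain a metric that is psc on $\{|z|\le50\}$, unchanged on $\{|z|\le15\}$, and multiplied by $\lambda^2$ on $\{|z|\ge45\}$.

Now apply Lemma 4.2 with $A_0=\{|z|\le1\}$, $A=\{|z|<15\}$ and $W=\{|z|\le a\}$, where $a\in(46,49)$ is a regular value. We get a psc domain $\Omega$ with $H>0$ and $A_0\subset\operatorname{int}\Omega$. By Lemma 4.1, its double $Z=D\Omega$ is a closed psc manifold.

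**Step 4: topology.** By (5.2), for $0\le\tau t\le1$ the slice $\{x:f(x)\le t\}$ lies in $M_0$ and contains $K$, and $\{f=t\}$ is disjoint from $K$. Project the two halves of $N$ to the two copies of $M$ in $M_K$. The projections agree along $\Sigma\times T^m$, so they define a map $\Omega\to M_K\times T^m$. Compose it with the fold $Z\to\Omega$.

Define a further map $Z\to S^1=[-1,1]/\{\pm1\}$. It equals $z$ on the first copy of $A_0$ and is constant elsewhere. Together these maps give $F:Z\to M_K\times T^{m+1}$.

The target is a polyhedron of dimension $\dim Z$, so $F_*[Z]$ is determined by local degrees. Compute them at generic points with circle coordinate $0$.

- Over each copy of $\operatorname{int}K$ there is exactly one preimage, and the signs for the two copies are opposite.
- Over $M\setminus K$ there are either no preimages or two of opposite sign.

Hence $F_*[Z]=[DK]\times[T^{m+1}]$, for the appropriate orientation.

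Finally, $N$ is a two-sided hypersurface in $X\times\mathbb R\times T^m\times\mathbb R$, and $Z$ is a two-sided hypersurface in $N\times\mathbb R$ lying over $M_0$. So $TZ$ is stably the pullback of $TM$, which also supplies the orientation just used. ∎

## 6. The obstructions

**Proof of Theorem C.** (i) The space $\hat B=B\cup_{B'}B$ is a graph of aspherical spaces with $\pi_1$-injective edge maps. It is therefore aspherical [H, Theorem 1B.11]. The map $\nu$ induces $\hat\nu:M_K\to\hat B$.

Take $Z$ and $F$ from Theorem B. If the universal cover of $M$ is spin, then so is that of each component of $Z$, because $w_2(Z)$ is pulled back from $M$. On each component, the map $Z\to\hat B\times T^k$ factors up to homotopy through the classifying map. The Closed Vanishing Theorem and the projection formula give
$$\hat\nu_*\big(\mathcal A(M)\cap[DK]\big)\times[T^k]=0.$$
By the Künneth theorem the first factor vanishes. Passing to homology relative to the second copy of $B$, and using excision, sends this factor to $\xi$.

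(ii) A small conformal change near $\partial M$ makes $H>0$ and keeps $R>0$ there. Double $M$ as in Lemma 4.1, changing the metric only in a thin collar. We can do this independently of $\Lambda$. Indeed, fix one shielding function $h_0$. For larger $\Lambda$, the proof of Theorem B uses only one function $h$, with $\Lambda$ large relative to the geometry outside $S$. We may thus choose that $h$ first and make the change inside $\{h=0\}$. The inequality $R+h^2-2|\nabla h|>0$ is preserved, so Theorem B and part (i) apply to a thin bicollar $K$ of $\partial M$ in $DM$.

Fold $DM$ onto $M$, apply $\nu$, and record the collar coordinate. This gives a map
$$(DM,\,DM\setminus\operatorname{int}K)\to(B\Gamma\times[-1,1],\,B\Gamma\times\{\pm1\}).$$
The resulting class $\xi$ is the suspension of $\nu_*(\mathcal A(M)\cap[\partial M])$. It vanishes by (i).

(iii) Apply (ii) to each component of $M\setminus\operatorname{int}K$. This shows that $\partial\xi=0$ in $H_*(B')$. So $\xi$ is the image of some $x\in H_*(B\Gamma)$.

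Compose $\nu$ with the map induced by $\Gamma_\alpha\to\bar\Gamma_\alpha$. By (i), the image of $x$ in $H_*(B\Gamma,\bigsqcup B\bar\Gamma_\alpha)$ is zero. By exactness, $x$ comes from $\bigoplus H_*(B\bar\Gamma_\alpha)$. ∎

**Proof of Corollary D.** Let $K$ be $Y$ with an open collar removed. It is shielded in $\operatorname{int}Y$ by Lemma 5.1. Theorem C(i) gives (a).

For (b), Theorem A lets us assume that the metric is complete with $R\ge1$. Identify the end with $\partial Y\times(0,\infty)$. For large $T$, the set $\partial Y\times[T,T+1]$ is at distance more than $33$ from $\partial Y\times\{0\}$. It therefore satisfies (L) inside the end, with $r_0=D=1$.

Apply Theorem C(i) to the end, mapped to $(B\Gamma'\times[0,1],\,B\Gamma'\times\{0,1\})$. This gives $\nu_*[\partial Y]=0$ in $H_{n-1}(B\Gamma')$.

Hence $\nu_*[Y,\partial Y]$ is the image of some $x\in H_n(B\Gamma)$. By Theorem C(i) for $K$ and $\bar\Gamma\subset\Gamma$, the class $x$ comes from $H_n(B\bar\Gamma)$. Under the proviso it also comes from $H_n(B\Gamma')$. So its image in $H_n(B\Gamma,B\Gamma')$ is zero. ∎
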